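\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hp}{\widehat{\varphi}}

\begin{document}
\title[The inviscid limit with an arbitrary slip length]
{The Sharp Rate of the Inviscid Limit for the Navier-Stokes Equations with an Arbitrary Slip Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible Navier-Stokes equations with viscosity $\mu$ in a smooth bounded domain of $\R^3$, under the Navier boundary condition with slip length $\zeta\in[0,\infty]$. We first bound the distance in $L^\infty_tL^2_x$ between any weak solution and a strong Euler solution by a constant times
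\[
\varepsilon+\mu^{3/4}+\min\{\mu^{3/4}/\zeta,\ (\mu/\zeta)^{1/2},\ 1\},
\]
where $\varepsilon$ measures the perturbation of the data in $L^2$ and of the force in the dual of the energy space. We then construct boundary layers made of branching jets and use them to prove that this rate is optimal over the whole range of slip lengths, in every domain and for every smooth Euler flow that violates the boundary condition. In particular, for a flow that slips at the wall, an estimate of the form $C\varepsilon+o(1)$ holds if and only if $\mu/\zeta\to0$. In a channel, the rate remains optimal with forces measured in $L^1_tL^2_x$ when $\mu^{3/4}|\log\mu|^2\le\zeta\le1$, and in that class the no-slip problem admits no exponent above $1/8$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the accuracy of the Euler equations as a model for a slightly viscous fluid that rubs against a wall. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$ and outward unit normal $\nu$. The velocity $u^\mu$ of the viscous fluid satisfies
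\begin{equation}\label{NS}
\partial_tu^\mu+u^\mu\cdot\nabla u^\mu=\mu\Delta u^\mu-\nabla p^\mu+f,\qquad
\nabla\cdot u^\mu=0,\qquad u^\mu|_{t=0}=u_0^\mu,
\end{equation}
together with the kinematic and Navier conditions
\begin{equation}\label{BC}
u^\mu\cdot\nu=0,\qquad (u^\mu)^{\Vert}=-2\zeta\,(\D u^\mu\,\nu)^{\Vert}\qquad\text{on }\Gamma .
\end{equation}
Here $\D$ is the symmetric gradient, $\Vert$ denotes the tangential part, and the constant $\zeta\in[0,\infty]$ is the slip length. The value $\zeta=0$ gives the no-slip condition, and $\zeta=\infty$ stands for $(\D u^\mu\,\nu)^\Vert=0$. The velocity $u$ of the ideal fluid satisfies
\begin{equation}\label{Euler}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \nabla\cdot u=0,\qquad u\cdot\nu|_\Gamma=0,\qquad u|_{t=0}=u_0 .
\end{equation}

For fixed $\zeta>0$ the limit $\mu\to0$ is well understood. Convergence in $L^2$ was obtained by Iftimie-Planas \cite{IP} and Chen-Qian \cite{CQ}. The argument in \cite[Section 6]{CQ} gives the rate $\mu^{1/2}$ for strong solutions, with a constant depending on $\zeta$. (The statement there displays $\mu$, which is the bound proved for the square of the norm; see Remark \ref{rem-fixed}.) Iftimie-Sueur \cite{IS} described the boundary layer and found the rate $\mu^{3/4}$; see also Gie-Kelliher \cite{GK} and Masmoudi-Rousset \cite{MR}.

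Less is known when $\zeta$ shrinks with $\mu$. Wang-Wang-Xin \cite{WWX} derived expansions for $\zeta=\mu^\beta$. Bardos-Golse-Paillard \cite{BGP} proved convergence when $\mu/\zeta\to0$, and Paddick \cite{Pa} obtained the rate $(\mu/\zeta)^{1/2}$ for $\zeta=\mu^\beta$, $\beta<1$. Maekawa-Paddick \cite{MP} pointed out that $\beta=1$ appears to be critical. At this value convergence is known for analytic data \cite{Ng}, and under hypotheses in the style of Kato's criterion \cite{Ka,MP}. For the no-slip condition, Vasseur-Yang \cite{VY} bounded the limiting error by a constant that depends on the slip velocity of $u$. Convex integration shows that a constant of this size is attained by weak solutions of the Euler equations (see \cite{Sz,VY}), but it gives no information at positive viscosity. We also refer to \cite{De} for recent results on the vorticity in two dimensions, and to \cite{GN,Pa} for instabilities of boundary layers in $L^\infty$. To our knowledge, it has not been shown in any class of perturbations that the rate $(\mu/\zeta)^{1/2}$ or the threshold $\zeta\sim\mu$ is sharp.

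Our aim is to determine the rate for all $\mu$ and $\zeta$ in the class of perturbations natural to weak solutions. Set
\begin{equation}\label{rho}
\rho=\rho(\mu,\zeta)=\mu^{3/4}+\min\Big\{\frac{\mu^{3/4}}{\zeta},\ \sqrt{\frac{\mu}{\zeta}},\ 1\Big\},
\qquad
\varepsilon=\|u_0^\mu-u_0\|_2+\|f\|_* ,
\end{equation}
where $\|\cdot\|_*$ is the norm dual to the energy norm (see \eqref{norms}). Every weak solution satisfies
\begin{equation}\label{intro-up}
\sup_{0\le t\le T}\|u^\mu-u\|_2\le C(\varepsilon+\rho),
\end{equation}
with $C$ independent of $\mu$ and $\zeta$ (Theorem \ref{th-upper}). For $\zeta=\mu^\beta$, the exponent of $\mu$ in $\rho$ is
\[
\tfrac34\quad(\beta\le0),\qquad \tfrac34-\beta\quad(0\le\beta\le\tfrac12),\qquad
\tfrac{1-\beta}{2}\quad(\tfrac12\le\beta\le1),\qquad 0\quad(\beta\ge1).
\]
This elementary estimate contains the $L^2$ rates recalled above and improves on $(\mu/\zeta)^{1/2}$ when $\zeta\gg\sqrt\mu$.

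The main result, Theorem \ref{th-lower}, is the converse. If $u$ is smooth and violates the boundary condition, then for \emph{every} constant $K$ there are solutions with
\begin{equation}\label{intro-low}
\sup_{0\le t\le T}\|u^\mu-u\|_2\ge K\varepsilon+c_K\,\rho ,
\end{equation}
uniformly in small $\mu$ and in $\zeta$, the no-slip case included. Thus $\rho$ cannot be replaced in \eqref{intro-up} by anything of smaller order, however much $C$ is enlarged. The inviscid limit is Lipschitz stable exactly when $\mu/\zeta\to0$ (Corollary \ref{cor-threshold}). Theorem \ref{th-channel} gives a lower bound with the force measured in $L^1_tL^2_x$, as in \cite{Ka,VY}. These theorems do not decide whether the no-slip limit holds when $\varepsilon\to0$; see Remark \ref{rem-open}.

For $\zeta\ll\sqrt\mu$, \eqref{intro-low} cannot be obtained from a Prandtl layer, which carries an energy of order $\sqrt\mu$ only. The momentum removed by the wall has to be drawn from a much thicker layer. We transmit it across this layer by inclined jets, which merge four at a time as they leave the wall. Branching patterns go back to Busse \cite{Bu}. They were used for the optimal transport of a passive scalar by Doering-Tobasco \cite{DT}, with a logarithmic loss, and by Kumar \cite{Ku}, whose three-dimensional pipes remove that loss. Our jets are inspired by these works and by the Mikado flows of Daneri-Sz\'ekelyhidi \cite{DS}. The additional requirement here is that the jets themselves solve the momentum equation, up to an error that is summable over all generations.

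In Section 2, we fix the notation and the notion of solution. In Section 3, we prove a stability estimate and compute the residual of a boundary layer. Section 4 contains the construction of the jets, which is independent of the rest. In Section 5, we build the approximate solutions behind \eqref{intro-low}. The main theorems are stated and proved in Section 6.

\section{The Navier boundary condition and weak solutions}

Throughout, $0<\mu\le1$. The constants $C,c>0$ may depend on $\Omega$, $T$, and the Euler flow $u$, but never on $\mu$ or $\zeta$. Further dependence is shown by subscripts. Everything in Sections 2--3, Section 5, and Theorem \ref{th-upper} also applies to the channel $(\R/\mathbb Z)^2\times(0,1)$.

Let $K_2$ be the space of divergence-free fields in $L^2(\Omega)$ that are tangent to $\Gamma$. Put $V_\zeta=K_2\cap H^1$ for $\zeta>0$, $V_0=K_2\cap H^1_0$, and
\[
\E(w,\varphi)=2\int_\Omega\D w:\D\varphi+\frac1\zeta\int_\Gamma w\cdot\varphi,\qquad
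\|\varphi\|_{V_\zeta}^2=\|\varphi\|_{H^1}^2+\frac1\zeta\|\varphi\|_{L^2(\Gamma)}^2 .
\]
The boundary terms are omitted when $\zeta=0$. By Korn's inequality,
\begin{equation}\label{korn}
\|\varphi\|_{V_\zeta}^2\le C\big(\E(\varphi,\varphi)+\|\varphi\|_2^2\big).
\end{equation}
On a given time interval, the energy norm and its dual are
\begin{equation}\label{norms}
\|\varphi\|_E=\|\varphi\|_{L^\infty_tL^2}+\sqrt\mu\,\|\varphi\|_{L^2_tV_\zeta},\qquad
\|f\|_*=\sup_{\|\varphi\|_E\le1}\int\langle f,\varphi\rangle\,dt .
\end{equation}
We allow forces $f=f_1+f_2\in L^1_tL^2+L^2_tV_\zeta'$, for which
\[
\|f\|_*\le\|f_1\|_{L^1_tL^2}+\mu^{-1/2}\|f_2\|_{L^2_tV'_\zeta}.
\]

\begin{definition}
Let $u_0^\mu\in K_2$. A field $u^\mu\in C_w([0,T];K_2)\cap L^2(0,T;V_\zeta)$ is a \emph{weak solution} of \eqref{NS}--\eqref{BC} if the following hold for all $t\in[0,T]$:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
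\item for every $\varphi\in C^1([0,T];V_\zeta)$,
\[
(u^\mu(t),\varphi(t))-(u^\mu_0,\varphi(0))
=\int_0^t\big((u^\mu,\partial_t\varphi+u^\mu\cdot\nabla\varphi)-\mu\E(u^\mu,\varphi)+\langle f,\varphi\rangle\big);
\]
\item $\displaystyle\frac12\|u^\mu(t)\|_2^2+\mu\int_0^t\E(u^\mu,u^\mu)\le\frac12\|u^\mu_0\|_2^2+\int_0^t\langle f,u^\mu\rangle$.
\end{enumerate}
\end{definition}

Weak solutions exist by the Galerkin method (cf. \cite{CQ,IS}).

Near $\Gamma$ we write $z=\operatorname{dist}(x,\Gamma)$ and $n=\nabla z$, so that $n=-\nu$ on $\Gamma$. The level surfaces of $z$ are denoted by $\Gamma_z$. Fix $z_0>0$ such that the normal coordinates $(\xi,z)\in\Gamma\times[0,3z_0]$ are smooth. Integration along the normals gives, for functions $r,r':\Gamma\to[0,z_0]$,
\begin{equation}\label{graphs}
\begin{aligned}
\|\varphi(\cdot,r(\cdot))-\varphi(\cdot,r'(\cdot))\|_{L^2(\Gamma)}&\le C\|r-r'\|_\infty^{1/2}\|\nabla\varphi\|_2,\\
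\|\varphi(\cdot,r(\cdot))\|_{L^2(\Gamma)}&\le C(\zeta+\|r\|_\infty)^{1/2}\|\varphi\|_{V_\zeta}.
\end{aligned}
\end{equation}

\section{Energy estimates for approximate solutions}

A field $U$ on $[0,t_*]$ is called \emph{admissible} if $U\in W^{1,1}_tK_2\cap L^2_tV_\zeta\cap L^1_tW^{1,\infty}$. Its \emph{residual} is the functional
\[
\langle R[U],\varphi\rangle=\int_\Omega(\partial_tU+U\cdot\nabla U)\cdot\varphi+\mu\E(U,\varphi),\qquad\varphi\in V_\zeta .
\]

\begin{lemma}\label{le-stab}
If $u^\mu$ is a weak solution and $U$ is admissible, then, on $[0,t_*]$,
\[
\|u^\mu-U\|_E\le C\exp\Big(C\int_0^{t_*}(1+\|\nabla U\|_\infty)\Big)\big(\|u_0^\mu-U(0)\|_2+\|f-R[U]\|_*\big).
\]
\end{lemma}

\begin{proof}
After mollification in time, $U$ can be used as a test field in (i). Subtract this identity from (ii) and add $\frac12\|U(t)\|_2^2-\frac12\|U(0)\|_2^2=\int_0^t(\partial_tU,U)$. For $w=u^\mu-U$ we obtain
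\[
\frac12\|w(t)\|_2^2+\mu\int_0^t\E(w,w)\le\frac12\|w(0)\|_2^2-\int_0^t(w,w\cdot\nabla U)+\int_0^t\langle f-R[U],w\rangle .
\]
The last term is at most $\|f-R[U]\|_*\|w\|_E$. The assertion follows from \eqref{korn} and the inequalities of Gronwall and Young.
\end{proof}

\begin{lemma}\label{le-force}
Let $U$ be admissible on $[0,t_*]\subset[0,T]$, with $R[U]\in L^2_tV'_\zeta$, and let $\sigma>0$. There is $f\in C_c^\infty((0,t_*)\times\Omega)$ with $\|f\|_*\le\|R[U]\|_*+\sigma$ such that every weak solution with datum $U(0)$ and force $f$ satisfies $\|u^\mu(t_*)-U(t_*)\|_2\le\sigma$.
\end{lemma}

\begin{proof}
An element of $L^2_tV_\zeta$ that annihilates $C_c^\infty$ is zero, so $C_c^\infty$ is dense in $L^2_tV_\zeta'$. Approximate $R[U]$ in this space, with $\mu$ and $U$ fixed, and apply Lemma \ref{le-stab}.
\end{proof}

Now let $u$ be a smooth solution of \eqref{Euler}. Let $g(t,\cdot)$ be a smooth tangent field on $\Gamma$ whose derivatives are bounded independently of $\mu$ and $\zeta$, and extend it constantly along the normals. Put $G=\chi(z)g$, where the cutoff $\chi$ equals $1$ for $z\le z_0$ and $0$ for $z\ge2z_0$. Given a profile $\phi(t,z)$, set $\Phi=\int_0^z\phi$ and
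\begin{equation}\label{layer}
\bar U=u+\nabla\times(\Phi\,G\times n)=u+\phi\,G+\Phi\,\nabla\times(G\times n).
\end{equation}
This field is divergence-free and equals $u+\phi(t,0)g$ on $\Gamma$. For a test field $\varphi$ we write
\[
\hp(z)=\int_{\Gamma_z}G\cdot\varphi,\qquad\text{so that}\quad
\|\hp\|_2\le C\|\varphi\|_2,\quad\|\hp_z\|_2\le C\|\varphi\|_{H^1}.
\]
Norms of functions of $z$ are taken on $(0,\infty)$.

\begin{lemma}\label{le-layer}
If $|\phi|\le2$ and $\bar U$ is admissible, then $|\bar U\cdot n|\le Cz$ near $\Gamma$, and
\[
\langle R[\bar U],\varphi\rangle=\int_0^\infty(\phi_t\hp+\mu\phi_z\hp_z)\,dz+2\mu\int_\Omega\D u:\D\varphi+\frac\mu\zeta\int_\Gamma\bar U\cdot\varphi+e(\varphi),
\]
where
\[
|e(\varphi)|\le C\big(\|\phi\|_2+\|z\phi_z\|_2+\|\phi_t\|_1+\mu\|\phi_z\|_2\big)\|\varphi\|_2+C\mu\|\phi\|_2\|\nabla\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
The bound on $\bar U\cdot n$ holds because $G\cdot n=0$, $|\Phi|\le2z$, and $u\cdot n=O(z)$. On the support of $G$ we have $|\Phi|\le C\|\phi\|_2$, $|\Phi_t|\le\|\phi_t\|_1$, and
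\[
\nabla(\bar U-u)=\phi_z\,G\otimes n+O(|\phi|+|\Phi|).
\]
By \eqref{Euler} it follows that
\[
\partial_t\bar U+\bar U\cdot\nabla\bar U+\nabla p=\phi_tG+O(z|\phi_z|+|\phi|+|\Phi|+|\Phi_t|).
\]
For the viscous term,
\[
2\D(\bar U-u):\D\varphi=\phi_z\big(G\cdot\partial_z\varphi+n\cdot(G\cdot\nabla)\varphi\big)+O\big((|\phi|+|\Phi|)|\nabla\varphi|\big).
\]
The integral of $G\cdot\partial_z\varphi$ over $\Gamma_z$ is $\hp_z+O(\int_{\Gamma_z}|\varphi|)$. Since $G$ is tangent to $\Gamma_z$, integration by parts on this surface shows that the integral of $n\cdot(G\cdot\nabla)\varphi$ is $O(\int_{\Gamma_z}|\varphi|)$. The coarea formula completes the proof.
\end{proof}

\section{Branching jets}

In this section the coordinates are $(X,Z)\in\R^2\times\R$, and $Q=(-\frac12,\frac12)^2$. We fix a smooth nondecreasing function $\vartheta$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

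We use the Bogovski\u{\i} operator $B$ of $Q$; see \cite[Section III.3]{Ga}. It is linear, it maps functions in $C_c^\infty(Q)$ with mean zero to fields in $C_c^\infty(Q)$, and it satisfies
\[
\nabla\cdot Bg=g,\qquad\|\nabla Bg\|_r\le C_r\|g\|_r\quad(1<r<\infty).
\]
We apply $B$ only to odd functions. Replacing $Bg$ by its even part, we may therefore assume that $Bg$ is even.

\subsection{Merging four cells into one}

For $0<\eta\le\frac12$, choose an even function $P_\eta$ with the following properties. It is smooth and compactly supported in the open square of side $\frac1{10}$ centered at $0$, it equals $1$ on the concentric square of side $\frac{1-\eta}{10}$, and $0\le P_\eta\le1$, $|\nabla P_\eta|\le C/\eta$. With $\mathbf a=(\frac15,\frac1{10})$, set
\[
\omega_\eta(X)=c_\eta\big(P_\eta(X-\mathbf a)-P_\eta(X+\mathbf a)\big),
\]
where $c_\eta=\sqrt{50}+O(\eta)$ is chosen so that $\int_Q\omega_\eta^2=1$. This is the cross-section of a pair of opposite jets. The same pattern at half the scale is
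\[
\omega_\eta^\flat(X)=\sum_{\mathbf c\in\{\pm1/4\}^2}\omega_\eta(2(X-\mathbf c)).
\]

\begin{lemma}\label{le-merge}
Let $\eta,\eta'\in(0,\frac12]$ and $\frac12\le\eta/\eta'\le2$. There is a smooth divergence-free field $V=(m,w)$ on $Q\times[0,2]$, with $m\in\R^2$ and with compact support in $X$, that equals $(0,\omega^\flat_\eta)$ near $Z=0$ and $(0,\omega_{\eta'})$ near $Z=2$. For every $Z$ it satisfies
\[
|V|\le C,\qquad\|\nabla V(\cdot,Z)\|_{L^2(Q)}\le C\eta^{-1/2}.
\]
Moreover, $V\cdot\nabla V=(F',F_3)$ satisfies, for all $Z$ and all $\psi\in H^1(Q)$,
\begin{equation}\label{merge}
\Big|\int_QF'\psi\,dX\Big|\le C\|\nabla\psi\|_{L^2(Q)},\qquad
\Big|\int_QF_3\psi\,dX\Big|\le C\eta^{3/4}\|\nabla\psi\|_{L^2(Q)} .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le Z\le1$ we translate the eight small jets. For $j=(\mathbf c,\pm)$ set
\[
\gamma_j(Z)=\Big(1-\frac{9}{10}\vartheta(Z)\Big)\mathbf c\pm\frac{1+\vartheta(Z)}2\,\mathbf a,\qquad
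w_j=\pm c_\eta P_\eta\big(2(X-\gamma_j(Z))\big),
\]
and $V=\sum_jw_j(\gamma_j',1)$. This field is divergence-free and starts from $(0,\omega_\eta^\flat)$.

The open squares of side $\frac1{20}$ centered at the $\gamma_j$ lie in $Q$ and are disjoint. Indeed, two centers of the same sign differ by at least $\frac1{20}$ in some coordinate. Two centers of opposite signs differ by $(1+\vartheta)\mathbf a+y$, where $y$ lies on a coordinate axis or on a diagonal, and the distance from $(1+\vartheta)\mathbf a$ to these four lines in the maximum norm is at least $\frac1{20}$. Consequently
\[
V\cdot\nabla V=\Big(\sum_jw_j^2\gamma_j'',\,0\Big).
\]
This is bounded, and it has mean zero on $Q$ because $\sum_j\gamma_j=0$. Poincar\'e's inequality gives \eqref{merge}. The bounds on $V$ and $\nabla V$ hold because $\nabla P_\eta$ is supported in a set of area $O(\eta)$.

At $Z=1$ the eight squares tile the two squares of side $\frac1{10}$ centered at $\pm\mathbf a$. Hence $w^1=w(\cdot,1)$ and $\omega_{\eta'}$ are odd and bounded, have unit norm in $L^2(Q)$, and have a nonnegative product. They differ by $O(\eta)$ outside a set of area $O(\eta)$. For $1\le Z\le2$ define, with $\vartheta=\vartheta(Z-1)$,
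\[
\tilde w=(1-\vartheta)w^1+\vartheta\,\omega_{\eta'},\qquad w=\tilde w/\|\tilde w\|_{L^2(Q)},\qquad m=-B\,\partial_Zw .
\]
We have $\|\tilde w\|_2^2=1-\vartheta(1-\vartheta)\|w^1-\omega_{\eta'}\|_2^2\ge\frac12$. So $\partial_Zw$ and $\partial_Z^2w$ are linear combinations of $w^1-\omega_{\eta'}$ and $\eta\tilde w$ with bounded coefficients, and
\[
\|\partial_Zw\|_r+\|\partial_Z^2w\|_r\le C\eta^{1/r}\qquad(1\le r\le\infty).
\]
The bounds for $B$ with $r=4$ and $r=\frac43$, together with the Sobolev embeddings, give
\[
\|m\|_\infty+\|\partial_Zm\|_\infty+\|\nabla_Xm\|_2\le C,\qquad\|m\|_2+\|\partial_Zm\|_2\le C\eta^{3/4}.
\]
This proves the bounds on $V$ and $\nabla V$.

Finally, write $V\cdot\nabla V=\partial_Z(wV)+\nabla_X\cdot(V\otimes m)$. The second term contributes at most $C\|m\|_2\|\nabla\psi\|_2$ to \eqref{merge}. The first is $O(\eta^{3/4})$ in $L^{4/3}(Q)$. It has mean zero, since $wm$ is odd and $\int_Qw^2=1$. The Poincar\'e-Sobolev inequality $\|\psi-\int_Q\psi\|_4\le C\|\nabla\psi\|_2$ now yields \eqref{merge}.
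\end{proof}

\subsection{A column of jets}

Let $\kappa:[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For $H$ large, put
\[
q_H(Z)=\vartheta(Z)^2\,\kappa(Z/H)^2 .
\]
The point of the next result is that its constant does not depend on $H$.

\begin{proposition}\label{pr-jets}
For every $H\ge C_\kappa$ there are a square $Q_H$ of side at most $\sqrt H$ and a divergence-free field $v\in C_c^\infty(Q_H\times(0,H))$ such that
\[
|v|\le C_\kappa,\qquad\|\nabla v\|_2\le C_\kappa|Q_H|^{1/2},
\]
and, for all $\psi\in H^1(Q_H\times(0,H);\R^3)$,
\begin{equation}\label{jets}
\Big|\int\big(v\cdot\nabla v-q_H'(Z)e_3\big)\cdot\psi\Big|\le C_\kappa|Q_H|^{1/2}\|\nabla\psi\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\sigma>0$ with $\kappa=1$ on $[0,\sigma]$, and let $N$ be the largest integer with $3\cdot4^N\le\sigma H$. Put $Q_H=2^NQ$ and
\[
\eta_k=2^{-1-\frac12\min\{k,N-k\}},\qquad D_k=4^k\eta_k^{5/4},\qquad Z_1=1,\qquad Z_{k+1}=Z_k+2D_k .
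\]
Then $Z_{N+1}\le3\cdot4^N$, so $q_H=1$ on $[Z_1,Z_{N+1}]$.

For $1\le k\le N$, divide $Q_H$ into cells of side $\ell=2^k$. Let $(m,w)$ be given by Lemma \ref{le-merge} with $(\eta,\eta')=(\eta_{k-1},\eta_k)$. Over the cell with center $X_0$, for $Z_k\le Z\le Z_{k+1}$, define
\[
v=(\alpha m,w)\Big(\frac{X-X_0}{\ell},\frac{Z-Z_k}{D_k}\Big),\qquad\alpha=\frac{\ell}{D_k}.
\]
These fields are divergence-free and fit together smoothly. Since $\ell\eta_k^2\ge\frac14$, we have $\alpha\le4\eta_k^{3/4}$. Thus $v$ is bounded, and the slab contributes at most
\[
C|Q_H|\,\frac{D_k}{\ell^2\eta_k}=C|Q_H|\,\eta_k^{1/4}
\]
to $\|\nabla v\|_2^2$. Also, $v\cdot\nabla v=D_k^{-1}(\alpha F',F_3)$. By \eqref{merge} on each cell and the Cauchy-Schwarz inequality, the slab contributes to the left side of \eqref{jets} at most
\[
C|Q_H|^{1/2}D_k^{1/2}\,\frac{\ell}{D_k}\,(\alpha+\eta_k^{3/4})\,\|\nabla\psi\|_{L^2(\mathrm{slab})}
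\le C|Q_H|^{1/2}\eta_k^{1/8}\|\nabla\psi\|_{L^2(\mathrm{slab})}.
\]
The sum $\sum_k\eta_k^{1/4}$ is bounded independently of $N$, so these slabs satisfy the required estimates.

Two slabs remain. Let $\omega=\omega_{1/2}$, and note that $\eta_0=\eta_N=\frac12$. On cells of side $\ell$ put
\[
v=\Big(-\ell A'(Z)\,(B\omega)\Big(\frac{X-X_0}\ell\Big),\ A(Z)\,\omega\Big(\frac{X-X_0}\ell\Big)\Big).
\]
For $0\le Z\le1$ we take $\ell=1$ and $A=\vartheta$. For $Z_{N+1}\le Z\le H$ we take $\ell=2^N$ and $A=\kappa(Z/H)$. In both cases the slab has height at most $C_\kappa\ell^2$, and
\[
|v|\le C_\kappa,\qquad|\nabla v|\le C_\kappa\ell^{-1},\qquad|v\cdot\nabla v|\le C_\kappa\ell^{-2}.
\]
Since $\omega\,B\omega$ is odd, the mean of $v\cdot\nabla v$ over a horizontal cell is $(A^2)'e_3=q_H'e_3$. Poincar\'e's inequality on the cells finishes the proof.
\end{proof}

\subsection{A planar version}

For Theorem \ref{th-channel} we need a two-dimensional field, and there a factor $N$ can be tolerated. The following is a variant of the branching flows of \cite{DT}.

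\begin{lemma}\label{le-planar}
Let $\kappa,H,N$ be as above, and let $1\le\gamma\le2$. There is a smooth divergence-free field $b=(b_2,b_3)(y,Z)$, of period $2^N\gamma$ in $y$ and compactly supported in $0<Z<H$, such that
\[
\|b\|_\infty+\|b\cdot\nabla b\|_2+\|\Delta b\|_2\le C_\kappa,\qquad\|\nabla b\|_2\le C_\kappa\sqrt N,
\]
\[
\Big|\int(b\cdot\nabla b_3-q_H')\,\psi\Big|\le C_\kappa\sqrt N\,\|\nabla\psi\|_2 .
\]
Here integrals in $y$ are averages over a common period of $b$ and $\psi$.
\end{lemma}

\begin{proof}
Repeat the preceding construction with $\ell=2^k\gamma$ and with slabs of height $4^k$. In the $k$-th slab take
\[
b_3=\sqrt2\,\Big(\cos\frac{\pi\vartheta}2\,\sin\frac{4\pi y}\ell+\sin\frac{\pi\vartheta}2\,\sin\frac{2\pi y}\ell\Big),
\]
where $\vartheta$ is evaluated at the relative height in the slab. In the two end slabs take $b_3=\sqrt2A(Z)\sin(2\pi y/\ell)$. Let $b_2$ be the primitive in $y$ of $-\partial_Zb_3$ with mean zero.

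In each slab, $|\nabla b|\le C_\kappa\ell^{-1}$ and $|b\cdot\nabla b|+|\Delta b|\le C_\kappa\ell^{-2}$. The mean of $b_3^2$ over a cell is $q_H$, so that of $b\cdot\nabla b_3$ is $q_H'$. Apply Poincar\'e's inequality on the cells and sum over the $N+2$ slabs.
\end{proof}

\section{Construction of boundary layers}

In this section $u$ is a solution of \eqref{Euler} that is smooth on $[0,T]\times\overline\Omega$. We construct approximate solutions whose distance from $u$ is much larger than their residual.

\subsection{Diffusive layers}

The failure of $u$ to satisfy the Navier condition is measured by
\begin{equation}\label{defect}
g_\zeta=\frac{u+2\zeta(\D u\,\nu)^\Vert}{1+\zeta}\quad\text{on }\Gamma,
\end{equation}
which depends continuously on $\zeta\in[0,\infty]$.

\begin{proposition}\label{pr-thin}
Let $\mathcal Z\subset[0,\infty]$ be a closed set such that $g_\zeta(0,\cdot)\not\equiv0$ for all $\zeta\in\mathcal Z$. Let $M\ge1$, and let $t_*>0$ be sufficiently small, depending on $u$, $\mathcal Z$, and $M$. If $\zeta\in\mathcal Z$ and $\zeta\ge\sqrt\mu/M$, put
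\[
\lambda=1+1/\zeta,\qquad S=\lambda(\mu t_*)^{3/4}.
\]
Then there is an admissible $U$ with $U(0)=u_0$, $\|\nabla U\|_\infty\le C\lambda$, $R[U]\in L^2_tV'_\zeta$, and
\[
\|U(t_*)-u(t_*)\|_2\ge c_{\mathcal Z}S,\qquad\|R[U]\|_*\le C\sqrt M\,t_*^{1/4}S .
\]
\end{proposition}

\begin{proof}
Let $U$ be the field \eqref{layer} with $g=g_\zeta$ and
\[
\phi(t,z)=-\lambda\int_z^\infty\operatorname{erfc}\Big(\frac{r}{2\sqrt{\mu t}}\Big)dr .
\]
Then $\phi_t=\mu\phi_{zz}$, $\phi_z(t,0)=\lambda$, and $|\phi_z|\le\lambda$. Also $|\phi|\le C\lambda\sqrt{\mu t}\le CM\sqrt{t_*}\le1$. By scaling,
\[
\|\phi\|_2+\|z\phi_z\|_2\le C\lambda(\mu t)^{3/4},\qquad\|\phi_z\|_2\le C\lambda(\mu t)^{1/4},\qquad\|\phi_t\|_1=\mu\lambda,
\]
and $\phi_t\in L^2_tL^2_z$.

The first integral in Lemma \ref{le-layer} equals $-\mu\lambda\int_\Gamma g\cdot\varphi$, while
\[
\mu\E(u,\varphi)=-\mu\int_\Omega\Delta u\cdot\varphi+\mu\lambda\int_\Gamma g\cdot\varphi .
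\]
Therefore
\[
\langle R[U],\varphi\rangle=-\mu\int_\Omega\Delta u\cdot\varphi+\frac\mu\zeta\,\phi(t,0)\int_\Gamma g\cdot\varphi+e(\varphi).
\]
The first and last terms have $\|\cdot\|_*$-norm at most $Ct_*^{1/4}S$. The middle term has norm at most
\[
C\sqrt{\mu t_*/\zeta}\;\lambda\sqrt{\mu t_*}\le C\sqrt M\,t_*^{1/4}S .
\]

By compactness, $\|g_\zeta(t_*)\|_{L^2(\Gamma)}\ge c_{\mathcal Z}$ for small $t_*$. Hence $\|\phi(t_*)G\|_2\ge c_{\mathcal Z}S$, whereas $|\Phi|\le C\lambda\mu t_*\le Ct_*^{1/4}S$. This gives the lower bound.
\end{proof}

\subsection{Layers thicker than the diffusive scale}

In the next proposition, $\tau$ is the stress at the wall, $L$ is the effective slip length, and $\delta$ is the velocity deficit that builds up in the layer.

\begin{proposition}\label{pr-thick}
Assume that $u_0|_\Gamma\not\equiv0$. There are $c_1,C_1>0$, and for each sufficiently small $\delta>0$ there is $\tau_1=\tau_1(\delta)\in(0,1)$, with the following property. Suppose that $L>0$ and $\tau=\mu/L$ satisfy
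\begin{equation}\label{param}
L\ge2\zeta,\qquad\tau\le\tau_1,\qquad L\le\tau_1\tau .
\end{equation}
Put $t_*=\delta^3$ and $S=\delta^2\sqrt\tau$. Then there is an admissible Lipschitz field $U$ on $[0,t_*]\times\Omega$ such that
\[
\|U(t_*)-u(t_*)\|_2\ge c_1S,\qquad\|U(0)-u_0\|_2+\|R[U]\|_*\le C_1\sqrt\delta\,S .
\]
\end{proposition}

\begin{proof}
Set
\[
d=L-\zeta\in[L/2,L],\qquad h=\delta^2\tau,
\]
so that $S=\delta\sqrt h$ and $\tau\sqrt L=\sqrt{\mu\tau}$. We take $\tau_1\le\delta^6$, which ensures $L\le\delta^4h$ and $h\le\delta^3$. Finitely many further smallness conditions on $\tau_1$ appear below. Constants without a subscript do not depend on $\delta$.

We call a functional $r$ \emph{negligible} if, for all $t\le t_*$,
\begin{equation}\label{negl}
|\langle r,\varphi\rangle|\le C\sqrt\tau\,\|\varphi\|_2+C\delta\sqrt{\mu\tau}\,\|\varphi\|_{V_\zeta}.
\end{equation}
In that case $\|r\|_*\le C(\delta^3+\delta^{5/2})\sqrt\tau\le C\sqrt\delta\,S$. The symbol $\simeq$ denotes equality up to a negligible functional.

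\smallskip
\emph{Step 1. The mean flow.} Let $\beta(z)$ be the continuous function that equals $1$ on $[d,h]$, vanishes at $0$ and on $[(1+\delta^2)h,\infty)$, and is linear on the two remaining intervals. Let $\bar U$ be the field \eqref{layer} with $g=u|_\Gamma$ and
\[
\phi(t,z)=-\frac{(d-z)_+}{L}-\frac{\tau t}{h}\,\beta(z).
\]
Then $0\le\tau t/h\le\delta$, and $\bar U=(\zeta/L)u$ on $\Gamma$. In particular, $\bar U$ is admissible also when $\zeta=0$. We have
\[
\|\phi\|_2+\|z\phi_z\|_2\le C\sqrt h,\qquad\|\phi_t\|_1\le C\tau,\qquad\|\phi_z\|_2+\|\beta_z\|_2\le CL^{-1/2},
\]
and $\mu=\sqrt L\sqrt{\mu\tau}\le\delta\sqrt{\mu\tau}$. Thus $e(\varphi)$ and $2\mu\int\D u:\D\varphi$ in Lemma \ref{le-layer} are negligible.

The boundary term in that lemma equals $\tau\hp(0)$; if $\zeta=0$, both are zero. The other two terms are
\[
\mu\int_0^\infty\phi_z\hp_z\simeq\tau\big(\hp(d)-\hp(0)\big),\qquad
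\int_0^\infty\phi_t\hp\simeq-\frac\tau h\int_0^h\hp .
\]
For the second relation we used that $\beta-\mathbf 1_{(0,h)}$ is supported in a set of length at most $2\delta^2h$, and that $\tau\delta/\sqrt h=\sqrt\tau$. Hence
\begin{equation}\label{mean}
\langle R[\bar U],\varphi\rangle\simeq\tau\hp(d)-\frac\tau h\int_0^h\hp\,dz .
\end{equation}
The jets will cancel the right side.

\smallskip
\emph{Step 2. Inclined Lagrangian coordinates.} Let $J$ be the Jacobian of the normal coordinates, so that $J=1$ on $\Gamma$ and $\nabla\cdot(n/J)=0$. Define $\Psi_0$ by
\[
\partial_Z\Psi_0=(n/J-u_0)\circ\Psi_0,\qquad\Psi_0(\xi,0)=\xi\in\Gamma .
\]
The field $n/J-u_0$ is divergence-free, and its normal component on $\Gamma$ is $1$. So $\Psi_0$ is a diffeomorphism of a fixed collar that carries $d\xi\,dZ$ to Lebesgue measure. Let $\Psi_t$ be $\Psi_0$ followed by the flow of $\bar U$ from time $0$ to time $t$. This map also preserves volume.

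Since $|\bar U\cdot n|\le Cz$, we have, for $Z\le h$ and $t\le t_*$,
\begin{equation}\label{height}
z(\Psi_t(\xi,Z))=Z\,(1+O(\delta^3)),\qquad|\Psi_t(\xi,Z)-\xi|\le C\delta^3 .
\end{equation}
Put $Z_-=(1+\delta^2)d$ and $Z_+=(1-\delta^2)h$. For small $\delta$, the trajectories with $Z_-\le Z\le Z_+$ remain in the strip $\{d<z<h\}$. In this strip $\phi$ is independent of $z$ and $\Phi$ is affine in $z$. So $\bar U$ is smooth there, with spatial derivatives up to order two bounded by $C$.

It follows that, on $\Gamma\times[Z_-,Z_+]$, the map $\Psi_t$ is smooth and bounded in $C^2$, and its differential is within $C\delta^3$ of the differential of $\Psi_0$ at $(\xi,0)$. Regarding $Z$ as a function of $x$ at time $t$, we obtain in particular
\begin{equation}\label{tilt}
\partial_Z\Psi_t=n-G+O(\delta^3),\qquad\nabla Z=n+O(\delta^3),
\end{equation}
where $n$ and $G$ are evaluated at $\Psi_t(\xi,Z)$.

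\smallskip
\emph{Step 3. The jets.} Choose $\kappa$ as in Section 4, depending only on $\delta$, with
\[
|(\kappa^2)'|\le C,\qquad\|(\kappa^2)'+1\|_{L^2(0,1)}\le\delta .
\]
Put
\[
l=\frac{\mu}{\sqrt\tau}=L\sqrt\tau,\qquad H=\frac{Z_+-Z_-}{l},\qquad q(Z)=q_H\Big(\frac{Z-Z_-}{l}\Big).
\]
If $\tau_1$ is small, then $l\le\delta^2d$ and $H\ge C_\kappa$.

Every point of $\Gamma$ has an area-preserving chart. Choose finitely many such charts with disjoint images, smooth up to their boundaries, that cover $\Gamma$ except for a set of area $\delta^2/2$. The square $lQ_H$ has side at most $h$. For small $\tau_1$ we can therefore pack the charts with disjoint translates of it, so that the union $\Gamma'$ of their images satisfies $|\Gamma\setminus\Gamma'|\le\delta^2$.

Over each of these squares, between the heights $Z_-$ and $Z_+$, place the field of Proposition \ref{pr-jets}, with lengths multiplied by $l$ and velocities by $\sqrt\tau$. Call the resulting field $v$. Since
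\[
\mu\sqrt{\tau/l}=\tau\sqrt l=\tau^{1/4}\sqrt{\mu\tau},
\]
scaling and summation over the squares give
\begin{equation}\label{scaled1}
|v|\le C_\delta\sqrt\tau,\qquad\|v\|_2\le C_\delta\sqrt{\tau h},\qquad\mu\|\nabla v\|_2\le C_\delta\tau^{1/4}\sqrt{\mu\tau},
\end{equation}
\begin{equation}\label{scaled2}
\Big|\int_{\Gamma'\times(Z_-,Z_+)}(v\cdot\nabla v-\tau q'e_3)\cdot\psi\Big|\le C_\delta\tau^{1/4}\sqrt{\mu\tau}\,\|\nabla\psi\|_2 .
\end{equation}

Working in the charts, define $v^\sharp$ by $v^\sharp\circ\Psi_t=(\nabla\Psi_t)v$, extended by zero, and put
\[
U=\bar U+v^\sharp .
\]
The field $v^\sharp$ is smooth, divergence-free, and compactly supported in $\{d<z<h\}$. By the chain rule,
\[
\partial_tv^\sharp+\bar U\cdot\nabla v^\sharp=v^\sharp\cdot\nabla\bar U,\qquad
(v^\sharp\cdot\nabla v^\sharp)\circ\Psi_t=(\nabla\Psi_t)(v\cdot\nabla v)+\nabla^2\Psi_t(v,v).
\]
Therefore
\[
\langle R[U]-R[\bar U],\varphi\rangle=\int_\Omega(2v^\sharp\cdot\nabla\bar U+v^\sharp\cdot\nabla v^\sharp)\cdot\varphi+2\mu\int_\Omega\D v^\sharp:\D\varphi .
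\]
By \eqref{scaled1}, the terms containing $\nabla\bar U$, $\nabla^2\Psi_t$, and $\D v^\sharp$ are negligible once $\tau_1$ is small enough to absorb $C_\delta$. In the remaining term we use \eqref{scaled2} with $\psi=(\nabla\Psi_t)^T(\varphi\circ\Psi_t)$, for which $\|\nabla\psi\|_2\le C_\delta\|\varphi\|_{H^1}$. This gives
\begin{equation}\label{I}
\langle R[U]-R[\bar U],\varphi\rangle\simeq I:=\tau\int_{Z_-}^{Z_+}\!\!\int_{\Gamma'}q'(Z)\,\partial_Z\Psi_t\cdot(\varphi\circ\Psi_t)\,d\xi\,dZ .
\end{equation}

\smallskip
\emph{Step 4. The cancellation.} The function $q(Z)$ is smooth and compactly supported in $\Omega$, so $\int_\Omega q'(Z)\nabla Z\cdot\varphi=0$. Subtracting $\tau$ times this identity from $I$ and using \eqref{tilt}, we find
\begin{equation}\label{I2}
I=\tau\int_{Z_-}^{Z_+}\!\!\int_\Gamma q'(Z)\,(-G\circ\Psi_t+r)\cdot(\varphi\circ\Psi_t)\,d\xi\,dZ,
\end{equation}
where $|r|\le C(\delta^3+\mathbf 1_{\Gamma\setminus\Gamma'})$. In particular, $\|r(\cdot,Z)\|_{L^2(\Gamma)}\le C\delta$. We split the integral at the height $Z_-+l$.

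For $Z_-\le Z\le Z_-+l$, the function $q'$ is nonnegative and has integral $1$. For such $Z$, the projection of $\Psi_t(\cdot,Z)$ onto $\Gamma$ is within $C\delta^3$ of the identity in $C^1$. Together with \eqref{height}, this shows that $\Psi_t(\Gamma\times\{Z\})$ is a normal graph of height $d(1+O(\delta^2))$, and that the measure $d\xi$ on it has density $1+O(\delta^3)$ over $\Gamma$. By \eqref{graphs}, this part of \eqref{I2} equals
\[
-\tau\hp(d)+O\big(\tau\delta\sqrt L\,\|\varphi\|_{V_\zeta}\big)\simeq-\tau\hp(d).
\]

On $(Z_-+l,Z_+)$ we have $|q'|\le C/h$ and $\|q'+1/h\|_2\le C\delta/\sqrt h$. The image of $\Gamma\times(Z_-+l,Z_+)$ lies in $\{z<h\}$. Since $\Psi_t$ preserves volume, it fills this set except for a volume $O(\delta^2h)$. Hence this part of \eqref{I2} equals
\[
\frac\tau h\int_0^h\hp\,dz+O\Big(\frac{\tau\delta}{\sqrt h}\,\|\varphi\|_2\Big)\simeq\frac\tau h\int_0^h\hp\,dz .
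\]
Comparing with \eqref{mean} and \eqref{I}, we conclude that $R[U]$ is negligible.

\smallskip
\emph{Step 5. The size of the layer.} At time $t_*$ we have $\phi=-\delta$ on $[d,h]$. Since $u_0|_\Gamma\not\equiv0$, this gives $\|\phi(t_*)G\|_2\ge c\,\delta\sqrt h=cS$ for small $\delta$. The other contributions to $U-u$ satisfy
\[
|\Phi|\le C\sqrt h\,S,\qquad\|v^\sharp\|_2\le C_\delta\sqrt\tau\,S,\qquad\|\phi(0)\|_2\le\sqrt L\le\delta S .
\]
For small $\tau_1$, both assertions follow.
\end{proof}

\section{Inviscid limit as $\mu\to0$}

Recall the definitions of $\rho$ and $\varepsilon$ in \eqref{rho}.

\begin{theorem}\label{th-upper}
Let $u\in C([0,T];K_2)\cap L^1(0,T;W^{1,\infty})\cap L^2(0,T;H^2)$ solve \eqref{Euler}. There is $C=C(\Omega,T,u)$ such that, for all $\mu\in(0,1]$ and $\zeta\in[0,\infty]$, every weak solution of \eqref{NS}--\eqref{BC} satisfies
\[
\sup_{0\le t\le T}\|u^\mu-u\|_2+\sqrt\mu\,\|\nabla(u^\mu-u)\|_{L^2(0,T;L^2)}\le C(\varepsilon+\rho).
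\]
\end{theorem}

\begin{proof}
If $\zeta\le\mu$, then $\rho\ge1$, and it suffices to apply Lemma \ref{le-stab} with $U=0$. If $\zeta>\mu$, then $u$ is admissible and
\[
\langle R[u],\varphi\rangle=-\mu\int_\Omega\Delta u\cdot\varphi+\mu\int_\Gamma\Big(2\D u\,\nu+\frac u\zeta\Big)\cdot\varphi .
\]
The trace inequality $\|\varphi\|_{L^2(\Gamma)}^2\le C\|\varphi\|_2\|\varphi\|_{H^1}$ and the definition of $\|\cdot\|_{V_\zeta}$ give
\[
\|\varphi\|_{L^2(0,T;L^2(\Gamma))}\le C\min\big\{\mu^{-1/4},\sqrt{\zeta/\mu}\big\}\|\varphi\|_E .
\]
Thus $\|R[u]\|_*\le C\rho$, and Lemma \ref{le-stab} applies with $U=u$.
\end{proof}

We now come to the main theorem. If $u_0|_\Gamma\not\equiv0$, then $u_0$ satisfies \eqref{BC} for at most one $\zeta\in[0,\infty]$, and this exceptional value is not $0$.

\begin{theorem}\label{th-lower}
Let $u$ be a solution of \eqref{Euler}, smooth on $[0,T]\times\overline\Omega$, with $u_0|_\Gamma\not\equiv0$. Let $\mathcal Z$ be $[0,\infty]$ if there is no exceptional value, and otherwise any closed subset of $[0,\infty]$ that omits it. For every $K>0$ there are $c,\mu_0>0$, depending on $K$, $u$, and $\mathcal Z$, with the following property.

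For all $\mu\le\mu_0$ and $\zeta\in\mathcal Z$, there are a Lipschitz datum $u_0^\mu\in V_\zeta$ and a force $f\in C_c^\infty((0,T)\times\Omega)$ such that every weak solution of \eqref{NS}--\eqref{BC} satisfies
\[
\sup_{0\le t\le T}\|u^\mu-u\|_2\ge K\varepsilon+c\,\rho(\mu,\zeta).
\]
\end{theorem}

\begin{proof}
Fix $\delta$ in Proposition \ref{pr-thick} so small that $KC_1\sqrt\delta\le c_1/4$. Put $M=2/\sqrt{\tau_1}$ and $\mu_0=\tau_1^3$.

Suppose that $\zeta\le\sqrt\mu/M$, and take $L=\max\{2\zeta,\mu/\tau_1\}$. Then $\tau\le\tau_1$ and $L^2\le\tau_1\mu$, so \eqref{param} holds. Moreover,
\[
S=\delta^2\min\big\{\sqrt{\mu/(2\zeta)},\sqrt{\tau_1}\big\}\ge c_\delta\,\rho .
\]
Apply Lemma \ref{le-force} to the field $U$ of Proposition \ref{pr-thick}, with $\sigma=c_1S/(4K+4)$. We obtain
\[
\|u^\mu(t_*)-u(t_*)\|_2-K\varepsilon\ge c_1S-\frac{c_1}{4}S-(K+1)\sigma=\frac{c_1}{2}S .
\]

Suppose instead that $\zeta\ge\sqrt\mu/M$. Use Proposition \ref{pr-thin}, with $t_*$ so small that $KC\sqrt M\,t_*^{1/4}\le c_{\mathcal Z}/4$. Now $S\ge t_*^{3/4}\rho$, and the same argument applies.
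\end{proof}

\begin{corollary}\label{cor-threshold}
Let $u$ be as in Theorem \ref{th-lower}, and let $\zeta=\zeta(\mu)\in[0,\infty]$ be any function of $\mu$. The following are equivalent:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item there are a constant $K$ and a function $r(\mu)\to0$ such that all weak solutions satisfy $\sup_t\|u^\mu-u\|_2\le K\varepsilon+r(\mu)$;
\item $\mu/\zeta(\mu)\to0$ as $\mu\to0$.
\end{enumerate}
In particular, {\rm(i)} is false for the no-slip condition and for $\zeta=a\mu$, whatever the constant $a>0$.
\end{corollary}

\begin{proof}
Theorem \ref{th-upper} shows that (ii) implies (i). If (ii) fails, then $\zeta\le a\mu$ along a sequence $\mu\to0$, for some $a$. Along this sequence $\rho$ is bounded below. Theorem \ref{th-lower}, with $\mathcal Z=[0,\zeta_0]$ and $\zeta_0$ small, then contradicts (i).
\end{proof}

\begin{remark}\label{rem-fixed}
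For a fixed $\zeta>0$ that is not exceptional, no perturbation is needed. The field of Proposition \ref{pr-thin} then has a Lipschitz constant independent of $\mu$. By Lemma \ref{le-stab} with $t_*$ small, every weak solution with $u_0^\mu=u_0$ and $f=0$ satisfies $\sup_t\|u^\mu-u\|_2\ge c_\zeta\mu^{3/4}$ for small $\mu$. This agrees with \cite{IS} and excludes the rate $\mu$.
\end{remark}

Finally, we measure the force in the stronger norm of $L^1_tL^2_x$. We use flows in which one velocity component is a passive scalar, as in the work of Bru\`e-De Lellis \cite{BD} on anomalous dissipation.

\begin{theorem}\label{th-channel}
Let $\Omega=(\R/\mathbb Z)^2\times(0,1)$ and $u=e_1$. For every $K>0$ there are $c,\mu_0>0$ such that, for all $\mu\le\mu_0$ and $0\le\zeta\le1$, there is a weak solution with smooth datum and force for which
\[
\sup_{0\le t\le T}\|u^\mu-u\|_2\ge K\big(\|u_0^\mu-u_0\|_2+\|f\|_{L^1(0,T;L^2)}\big)+c\min\Big\{\rho,\ \frac{\mu^{1/8}}{|\log\mu|}\Big\}.
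\]
If $\zeta\ge\sqrt\mu$, one can take $u_0^\mu=u_0$ and $f=0$.
\end{theorem}

\begin{proof}
Let $b$ be a smooth divergence-free field in the variables $(x_2,x_3)$ that vanishes near $\Gamma$. Let $\theta(t,x_2,x_3)$ solve
\[
\partial_t\theta+b\cdot\nabla\theta=\mu\Delta\theta,\qquad(\theta+\zeta\partial_\nu\theta)|_\Gamma=0,\qquad\theta|_{t=0}=1 .
\]
Then $u^\mu=(\theta,b)$ is a weak solution with datum $(1,b)$ and force $f=(0,\,b\cdot\nabla b-\mu\Delta b)$. If $\Theta$ has residual $r$ in this scalar problem, the energy estimate gives
\begin{equation}\label{scalar}
\sup_{t\le t_*}\|\theta-\Theta\|_2\le C\big(\|1-\Theta(0)\|_2+\|r\|_*\big),
\end{equation}
with $C$ independent of $b$ and $\Theta$.

Let $\delta$ be small, depending on $K$, and let $\tau_1$ and $M$ be as in the proof of Theorem \ref{th-lower}. If $\zeta\ge\sqrt\mu/M$, take $b=0$. The field of Proposition \ref{pr-thin} has the form $\Theta e_1$, and for small $t_*$ the assertion follows from \eqref{scalar}.

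If $\zeta\le\sqrt\mu/M$, put
\[
\Lambda=|\log\mu|,\qquad L=\max\{2\zeta,\ \mu^{3/4}\Lambda^2\},\qquad\tau=\mu/L\le\mu^{1/4}\Lambda^{-2}.
\]
For small $\mu$, \eqref{param} holds. Let $\bar U=\bar\Theta e_1$, $Z_\pm$, and $\kappa$ be as in the proof of Proposition \ref{pr-thick}. We now choose
\[
W=\tau\Lambda^{3/2},\qquad l=\mu/W=L\Lambda^{-3/2},
\]
and define $H$ and $q$ from this $l$ as in Step 3. For small $\mu$ we have $l\le\delta^2d$, $H\ge C_\kappa$, and $N\le C\Lambda$.

Let $b$ be the field of Lemma \ref{le-planar}, with lengths multiplied by $l$ and velocities by $W$. We place it in $Z_-<z<Z_+$ at the lower wall and reflect it to the upper wall. The parameter $\gamma$ is chosen so that the period divides $1$. With $b_n=b\cdot n$, set
\[
\Theta=\bar\Theta-\tau W^{-2}b_n .
\]
Since $\bar\Theta$ is constant in space on the support of $b$, the residual acts on $\psi(x_2,x_3)$ by
\[
\langle r,\psi\rangle=\langle R[\bar U],\psi e_1\rangle-\frac{\tau}{W^2}\int_\Omega\big((b\cdot\nabla b_n)\psi+\mu\nabla b_n\cdot\nabla\psi\big).
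\]
By Lemma \ref{le-planar}, the last term equals $-\tau\int_\Omega q'(z)\psi$, up to an error of at most
\[
C_\delta\,\tau\sqrt{lN}\,\|\nabla\psi\|_2\le C_\delta\Lambda^{-1/4}\sqrt{\mu\tau}\,\|\nabla\psi\|_2 .
\]
The estimates following \eqref{I2}, applied with $\Psi_t$ the identity and no remainder term, show that $-\tau\int_\Omega q'\psi$ cancels \eqref{mean}. Hence $r$ is negligible for small $\mu$.

In addition,
\[
\|b\|_2+\tau W^{-2}\|b_n\|_2\le C_\delta(W+\Lambda^{-3/2})\sqrt h,
\]
\[
\|f\|_2\le C_\delta W^2l^{-1/2}=C_\delta\,\tau^{5/2}\Lambda^{15/4}\mu^{-1/2}\le C_\delta\Lambda^{-1/4}\sqrt\tau .
\]
Both are $o(S)$ as $\mu\to0$, uniformly in $\zeta$. By Step 5 and \eqref{scalar}, $\|\theta(t_*)-1\|_2\ge(c_1/2-C\sqrt\delta)S$. Since $S=\delta^2\sqrt\tau\ge c_\delta\min\{\rho,\mu^{1/8}/\Lambda\}$, the theorem follows.
\end{proof}

Thus, for forces in $L^1_tL^2_x$, the rate $\rho$ is optimal in the channel whenever $\mu^{3/4}|\log\mu|^2\le\zeta\le1$. For the no-slip condition, no Lipschitz estimate in this class holds with the Prandtl rate $\mu^{1/4}$, or with any exponent above $1/8$.

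\begin{remark}\label{rem-open}
Two questions remain open.

First, when $\zeta\le a\mu$, the perturbation in Theorem \ref{th-lower} is an arbitrarily small fraction of the error, but it does not tend to zero with $\mu$ while the error stays positive. The theorem rules out Lipschitz stability. It neither proves nor disproves convergence under the sole assumption $\varepsilon\to0$, and in particular it does not settle the classical unforced no-slip problem.

Second, the forces in that theorem are controlled only in $\|\cdot\|_*$. We do not know whether $\rho$ is optimal for $\zeta\ll\sqrt\mu$ when $f=0$, or for $\zeta\ll\mu^{3/4}|\log\mu|^2$ when $f$ is measured in $L^1_tL^2_x$. Any better rate in those settings must come from an argument that does not extend to forces in the dual of the energy space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGP} C. Bardos, F. Golse, and L. Paillard, The incompressible Euler limit of the Boltzmann equation with accommodation boundary condition, Commun. Math. Sci. 10 (2012), 159--190.

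\bibitem{BD} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced 3D Navier-Stokes equations, Comm. Math. Phys. 400 (2023), 1507--1533.

\bibitem{Bu} F. H. Busse, Bounds for turbulent shear flow, J. Fluid Mech. 41 (1970), 219--240.

\bibitem{CQ} G.-Q. Chen and Z. Qian, A study of the Navier-Stokes equations with the kinematic and Navier boundary conditions, Indiana Univ. Math. J. 59 (2010), 721--760; arXiv:0901.0147.

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi, Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem{De} J. Demmel, 2D Navier-Stokes with viscosity-dependent Navier slip: strong convergence for unbounded initial velocity, arXiv:2611.05212.

\bibitem{DT} C. R. Doering and I. Tobasco, On the optimal design of wall-to-wall heat transport, Comm. Pure Appl. Math. 72 (2019), 2385--2448.

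\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GK} G.-M. Gie and J. P. Kelliher, Boundary layer analysis of the Navier-Stokes equations with generalized Navier boundary conditions, J. Differential Equations 253 (2012), 1862--1892.

\bibitem{GN} E. Grenier and T. T. Nguyen, $L^\infty$ instability of Prandtl layers, Ann. PDE 5 (2019), Paper No. 18.

\bibitem{IP} D. Iftimie and G. Planas, Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions, Nonlinearity 19 (2006), 899--918.

\bibitem{IS} D. Iftimie and F. Sueur, Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions, Arch. Ration. Mech. Anal. 199 (2011), 145--175.

\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in: Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.

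\bibitem{Ku} A. Kumar, Three dimensional branching pipe flows for optimal scalar transport between walls, arXiv:2205.03367.

\bibitem{MP} Y. Maekawa and M. Paddick, On convergence criteria for incompressible Navier-Stokes equations with Navier boundary conditions and physical slip rates, RIMS K\^oky\^uroku 2038 (2017), 9--23.

\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier-Stokes equation with Navier boundary condition, Arch. Ration. Mech. Anal. 203 (2012), 529--575.

\bibitem{Ng} T. T. Nguyen, The inviscid limit of Navier-Stokes with critical Navier-slip boundary conditions for analytic data, SIAM J. Math. Anal. 52 (2020), 4616--4637.

\bibitem{Pa} M. Paddick, Stability and instability of Navier boundary layers, Differential Integral Equations 27 (2014), 893--930.

\bibitem{Sz} L. Sz\'ekelyhidi, Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011), 1063--1066.

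\bibitem{VY} A. F. Vasseur and J. Yang, Layer separation of the 3D incompressible Navier-Stokes equation in a bounded domain, Comm. Partial Differential Equations 49 (2024); arXiv:2303.05236.

\bibitem{WWX} X.-P. Wang, Y.-G. Wang, and Z. Xin, Boundary layers in incompressible Navier-Stokes equations with Navier boundary conditions for the vanishing viscosity limit, Commun. Math. Sci. 8 (2010), 965--998.

\end{thebibliography}
\end{document}
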